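# Synthetic global sections through Postnikov truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrick, Davies and van Nigtevecht determined when the synthetic analogue functor $\nu$ preserves the global sections of a tame even-periodic stack. We give a short proof of their theorem. It rests on a criterion valid for every cosimplicial spectrum: $\nu$ preserves its totalisation if and only if the augmented complex of homology groups is exact. We also reprove the required case of a theorem of Mathew and Meier, without its noetherian hypothesis.

## Introduction

The $\mathrm{MU}$-homology of the cobar complex for the $C_2$-action on $\mathrm{KU}$ is a resolution of $\mathrm{MU}_*\mathrm{KO}$. Pstrągowski showed that $\nu$ preserves a cofibre sequence exactly when it is short exact on homology [Pst23, Lm.4.23]. One might therefore hope that this resolution alone accounts for the equivalence of $\mathrm{MU}$-synthetic spectra
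$$\nu(\mathrm{KO})\xrightarrow{\ \simeq\ }\nu(\mathrm{KU})^{hC_2}.$$
In this article we show that it does, and that the same principle proves the main theorem of [CDvN24].

**Theorem A** ([CDvN24, Th.A and §3.3]). *Let $(X,\mathcal O)$ be an even-periodic refinement of a tame map $X\to M_{\mathrm{FG}}$, and put $Y=X\times_{M_{\mathrm{FG}}}\operatorname{Spec}L$. The natural map of synthetic $\mathbf E_\infty$-rings*
$$\nu(\mathcal O(X))\longrightarrow \mathcal O^{\mathrm{syn}}(X):=\lim_{\substack{\operatorname{Spec}A\to X\\ \text{étale}}}\nu(\mathcal O(\operatorname{Spec}A))$$
*is an equivalence if and only if $H^s(Y,\omega^{\otimes t})=0$ for all $t\in\mathbf Z$ and $s>0$. This holds whenever $X\to M_{\mathrm{FG}}$ is affine. More generally, for $n\ge0$, the synthetic spectrum $\mathcal O^{\mathrm{syn}}(X)$ is $(-n)$-connective if and only if these groups vanish for all $t$ and all $s>n$.*

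The original proof first commutes $\nu\mathrm{MU}\otimes-$ past synthetic global sections. It does so separately after inverting $\tau$ and modulo $\tau$, and the second case uses stable comodules, hypercompletion and cellularity. It then analyses the differentials of a trigraded descent spectral sequence.

We replace all of these steps by one observation. A synthetic analogue $\nu Z$ differs from the sheaf represented by $Z$ by a coconnective object. The represented sheaf is compatible with all limits, and homology commutes with totalisations of coconnective objects. This gives a statement that involves no geometry.

**Theorem B.** *Let $E$ be a ring spectrum of Adams type, $Z^\bullet$ a cosimplicial spectrum, and $n\geq0$. The $E$-synthetic spectrum $\operatorname{Tot}\nu Z^\bullet$ is $(-n)$-connective if and only if both of the following hold:*

*(a) the map $E\otimes\operatorname{Tot}Z^\bullet\to\operatorname{Tot}(E\otimes Z^\bullet)$ is an equivalence;*

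*(b) $\pi^sE_t(Z^\bullet)=0$ for all $t$ and all $s>n$.*

For the Čech nerve of an affine cover of $X$, condition (b) is the cohomological condition of Theorem A. Condition (a) is supplied by the following.

**Theorem C.** *Let $(X,\mathcal O)$ be an even-periodic refinement of a tame map $X\to M_{\mathrm{FG}}$. For every spectrum $T$, the map $T\otimes\mathcal O(X)\to\Gamma(X,T\otimes\mathcal O)$ is an equivalence.*

For noetherian $X$ this is a case of a theorem of Mathew and Meier [MM15, Th.4.14], which is also an input to the original proof. A reader who grants it needs only §1 and §2.3, together with Notation 2.1. Since Theorem A has no noetherian hypothesis, we prove Theorem C in full, adapting their argument from the Hopkins–Ravenel theorem. No result of [CDvN24] is used.

### Outline

In §1 we compute the homology of a totalisation of synthetic analogues and prove Theorem B. In §2 we prove Theorem C, deduce Theorem A, and compare with earlier work. In §3 we return to homotopy fixed points and treat topological modular forms.

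### Conventions

- A spectrum is *$m$-connective* if $\pi_k=0$ for $k<m$, and *$m$-truncated* if $\pi_k=0$ for $k>m$. Truncations of cosimplicial spectra are levelwise.
- We write $\pi^sA^\bullet$ for the cohomology of a cosimplicial abelian group. Regarding abelian groups as spectra, we have $\pi_{w-s}\operatorname{Tot}\Sigma^wA^\bullet=\pi^sA^\bullet$.
- As in [CDvN24], Deligne–Mumford stacks are quasi-compact and separated.
- We write $M_{\mathrm{FG}}$ for the moduli stack of formal groups, $\omega$ for its line bundle of invariant differentials, $L$ for the Lazard ring, and $\mathbf S$ for the sphere spectrum.

## 1. Synthetic spectra and totalisations

Throughout this section, $E$ is a homotopy associative ring spectrum of Adams type, and $\mathrm{Syn}_E$ is the $\infty$-category of $E$-synthetic spectra of [Pst23].

### 1.1 Totalisations and truncations

We begin with two standard lemmas.

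**Lemma 1.1.** *For fixed $m$, totalisation commutes with filtered colimits of levelwise $m$-truncated cosimplicial spectra.*

*Proof.* Let $M^\bullet$ be levelwise $m$-truncated. The fibre of $\operatorname{Tot}_jM^\bullet\to\operatorname{Tot}_{j-1}M^\bullet$ is a retract of $\Sigma^{-j}M^j$, so it is $(m-j)$-truncated. Hence $\pi_k\operatorname{Tot}M^\bullet\cong\pi_k\operatorname{Tot}_jM^\bullet$ for $j>m-k$. The functor $\operatorname{Tot}_j$ is a finite limit, and so commutes with filtered colimits. ∎

**Lemma 1.2.** *Let $M^\bullet$ be a cosimplicial spectrum with $\pi^s\pi_tM^\bullet=0$ for all $t$ and all $s>n$. Then $\operatorname{Tot}\tau_{\ge w}M^\bullet$ is $(w-n)$-connective for every $w$. If $n=0$, then $\pi_t\operatorname{Tot}M^\bullet\cong\pi^0\pi_tM^\bullet$.*

*Proof.* The spectrum $\operatorname{Tot}\tau_{\ge w}M^\bullet$ is the limit of the tower $\{\operatorname{Tot}\tau_{\le m}\tau_{\ge w}M^\bullet\}_{m\ge w}$. The $m$-th layer of this tower is $\operatorname{Tot}\Sigma^m\pi_mM^\bullet$, which is $(m-n)$-connective. So every stage is $(w-n)$-connective, and the tower is eventually constant on each homotopy group. This proves the first claim.

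If $n=0$, then $\operatorname{Tot}\tau_{>t}M^\bullet$ is $(t+1)$-connective, while $\operatorname{Tot}\tau_{<t}M^\bullet$ is $(t-1)$-truncated. Thus $\pi_t\operatorname{Tot}M^\bullet\cong\pi_t\operatorname{Tot}\Sigma^t\pi_tM^\bullet=\pi^0\pi_tM^\bullet$. ∎

### 1.2 The synthetic analogue functor

A synthetic spectrum is a product-preserving sheaf of spectra on the site of finite $E$-projective spectra. In particular, limits in $\mathrm{Syn}_E$ are computed levelwise. Write $E=\operatorname{colim}_\alpha E_\alpha$ as a filtered colimit of finite $E$-projective spectra, with duals $DE_\alpha$. For $w\in\mathbf Z$, define an exact functor
$$H_w\colon\mathrm{Syn}_E\to\mathrm{Sp},\qquad H_w(S)=\operatorname*{colim}_\alpha\,\Sigma^wS(\Sigma^wDE_\alpha).$$
The compact object $\nu P$ corepresents evaluation at $P$, and $\nu E$ is the colimit of the duals of the $\nu DE_\alpha$. Hence
$$H_w(S)\simeq\Sigma^w\operatorname{map}(\nu\mathbf S^w,\nu E\otimes S).$$
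In the grading of [Pst23], this says that $\pi_kH_w(S)$ is the homology group $\nu E_{k,w}(S)$.

We use the following foundational facts.

**Proposition 1.3** (Pstrągowski).

*(1) There is a t-structure on $\mathrm{Syn}_E$ in which $S$ is $m$-truncated if and only if it is so levelwise, and $m$-connective if and only if $H_w(S)$ is $(w+m)$-connective for every $w$.*

*(2) For a spectrum $Z$, the mapping spectra $y(Z)(P)=\operatorname{map}(P,Z)$ form a synthetic spectrum, and there is a natural connective cover $\nu Z\to y(Z)$.*

*Proof.* For (1), see [Pst23, Pr.4.16, Th.4.18, Cor.4.19]. For (2), see [Pst23, Pr.4.36]. ∎

Write $Q(Z)=\tau_{<0}\,y(Z)$, so that we have a fibre sequence $\nu Z\to y(Z)\to Q(Z)$. By definition, $y$ preserves limits and $H_w(y(Z))\simeq E\otimes Z$. By Proposition 1.3, $H_w(\nu Z)$ is $w$-connective and $H_w(Q(Z))$ is $(w-1)$-truncated. Therefore, naturally in $Z$,
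$$H_w(Q(Z))\simeq\tau_{<w}(E\otimes Z).\tag{1.4}$$

### 1.3 The homology of a synthetic totalisation

Fix a cosimplicial spectrum $Z^\bullet$, and put $Z=\operatorname{Tot}Z^\bullet$ and $S=\operatorname{Tot}\nu Z^\bullet$. Let $K_w$ be the fibre of the composite
$$E\otimes Z\longrightarrow\operatorname{Tot}(E\otimes Z^\bullet)\longrightarrow\operatorname{Tot}\tau_{<w}(E\otimes Z^\bullet).$$

**Proposition 1.5.** *The map $\nu Z\to S$ is a connective cover, and $H_w(S)\simeq K_w$ for every $w$.*

*Proof.* As $y$ preserves limits, there is a fibre sequence
$$S\longrightarrow y(Z)\longrightarrow\operatorname{Tot}Q(Z^\bullet).$$
The last term is $(-1)$-truncated, so $S\to y(Z)$ is an equivalence on connective covers. The composite $\nu Z\to S\to y(Z)$ is the connective cover of $y(Z)$, which gives the first claim.

Now apply $H_w$ to the sequence. The middle term becomes $E\otimes Z$. The functor $H_w$ is a filtered colimit of shifted evaluations, and all values of $Q(Z^\bullet)$ are $(-1)$-truncated. Lemma 1.1 and (1.4) therefore give
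$$H_w(\operatorname{Tot}Q(Z^\bullet))\simeq\operatorname{Tot}H_w(Q(Z^\bullet))\simeq\operatorname{Tot}\tau_{<w}(E\otimes Z^\bullet).$$
By naturality, the resulting map out of $E\otimes Z$ is the one defining $K_w$. ∎

*Proof of Theorem B.* By Propositions 1.3 and 1.5, $S$ is $(-n)$-connective if and only if $K_w$ is $(w-n)$-connective for every $w$. Let $D$ be the fibre of the map in (a). The definition of $K_w$ gives two fibre sequences
$$D\longrightarrow K_w\longrightarrow\operatorname{Tot}\tau_{\ge w}(E\otimes Z^\bullet),\tag{1.6}$$
$$K_{w+1}\longrightarrow K_w\longrightarrow\operatorname{Tot}\Sigma^wE_w(Z^\bullet).\tag{1.7}$$

If (a) and (b) hold, then $D=0$, and each $K_w$ is $(w-n)$-connective by (1.6) and Lemma 1.2.

Conversely, suppose that each $K_w$ is $(w-n)$-connective. Then so is the last term of (1.7), and this is condition (b). By Lemma 1.2, the last term of (1.6) is then $(w-n)$-connective as well. So $D$ is $(w-n-1)$-connective for every $w$. Hence $D=0$, which is condition (a). ∎

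**Corollary 1.8.** *The map $\nu\operatorname{Tot}Z^\bullet\to\operatorname{Tot}\nu Z^\bullet$ is an equivalence if and only if the complex*
$$0\to E_*(\operatorname{Tot}Z^\bullet)\to E_*(Z^0)\to E_*(Z^1)\to\cdots$$
*is exact.*

*Proof.* By Proposition 1.5, the map is an equivalence if and only if its target is connective. Apply Theorem B with $n=0$. Given (b), Lemma 1.2 shows that (a) amounts to $E_*(\operatorname{Tot}Z^\bullet)\cong\pi^0E_*(Z^\bullet)$. ∎

**Remark 1.9.** Condition (a) does not follow from (b). Take $E=\mathrm H\mathbf Q$ and $Z^\bullet=\mathrm H\mathbf F_p^{\otimes\bullet+1}$. Then $E_*(Z^\bullet)=0$, whereas $\operatorname{Tot}Z^\bullet$ is the $p$-complete sphere.

## 2. The global sections of an even-periodic refinement

From now on, $(X,\mathcal O)$ is an *even-periodic refinement*. This means that $X$ is a Deligne–Mumford stack with a flat map $f\colon X\to M_{\mathrm{FG}}$, and that $\mathcal O$ is an étale sheaf of $\mathbf E_\infty$-rings whose value on each affine is the associated Landweber-exact even-periodic theory.

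**Notation 2.1.** Choose an étale cover $U\to X$ with $U$ affine. Its Čech nerve $U_\bullet$ is levelwise affine, as $X$ is separated. Put $R^\bullet=\mathcal O(U_\bullet)$, so that $\mathcal O(X)\simeq\operatorname{Tot}R^\bullet$.

For a spectrum $T$, the assignment $V\mapsto\pi_t(T\otimes\mathcal O(V))$ on étale affines is a quasi-coherent sheaf $\pi_t(T\otimes\mathcal O)$; see [MM15, §2.3]. Thus $\Gamma(X,T\otimes\mathcal O)\simeq\operatorname{Tot}(T\otimes R^\bullet)$ and
$$\pi^s\pi_t(T\otimes R^\bullet)\cong H^s(X,\pi_t(T\otimes\mathcal O)).\tag{2.2}$$

Let $q\colon Y\to X$ be the projection, which is affine, and let $\mathrm{MUP}=\bigoplus_{k\in\mathbf Z}\Sigma^{2k}\mathrm{MU}$. The smash product of two Landweber-exact even-periodic theories is even and realises the fibre product over $M_{\mathrm{FG}}$ [MM15, Pr.2.4]. Therefore
$$\pi_0(\mathrm{MUP}\otimes\mathcal O)\cong q_*\mathcal O_Y,\qquad\pi_1(\mathrm{MUP}\otimes\mathcal O)=0.\tag{2.3}$$

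### 2.1 Tame loci

A Deligne–Mumford stack is *tame* if the automorphism group of every geometric point $x$ has order invertible in the field of $x$. The map $f$ is *tame* if this is true of the kernel of $\operatorname{Aut}(x)\to\operatorname{Aut}(f(x))$ for every $x$; see [MM15, Df.2.28]. We use tameness through the following result.

**Theorem 2.4** ([HR15, Th.2.1]). *For a quasi-compact, separated, tame Deligne–Mumford stack $W$, there is an integer $d$ such that $H^s(W,\mathcal F)=0$ for all $s>d$ and all quasi-coherent $\mathcal F$.*

For a prime $p$, let $X_{p,h}\subseteq X$ be the closed substack cut out locally by $p,v_1,\dots,v_h$. This is the locus where the formal group has characteristic $p$ and height greater than $h$.

**Lemma 2.5.** *Suppose that $f$ is tame. Then the following stacks are tame:*

*(1) $Y$;*

*(2) $X[1/N]$, for some $N\ge1$;*

*(3) $X_{p,h}$, for any prime $p$ and all sufficiently large $h$.*

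*Proof.* The automorphism groups of the geometric points of $Y$ are the kernels in the definition of a tame map. This gives (1).

The inertia stack $I\to X$ is finite and unramified. So $I$ is quasi-compact, and its identity section is open and closed. The loci $\{g^m=1\}$ for $m\geq1$ are therefore open and closed, and they cover $I$. Hence a single $N$ satisfies $g^N=1$ for all $g$, which gives (2).

For (3), consider the closed locus $I_p\subseteq I$ of automorphisms of order exactly $p$. The preimages in $I_p$ of the $X_{p,h}$ form a decreasing sequence of closed subsets. By quasi-compactness and Cauchy's theorem, it suffices to show that their intersection is empty.

A point of the intersection is an automorphism $g$ of order $p$ of a geometric point of characteristic $p$, whose formal group $G$ has infinite height. Thus $p=0$ in $\operatorname{End}(G)$, and the image of $g$ in this ring satisfies
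$$(g-1)^p=g^p-1=0.$$
The ring $\operatorname{End}(G)$ has no zero divisors, because a composite of nonzero power series without constant term over a field is nonzero. So $g$ acts trivially on $G$, contradicting the tameness of $f$. ∎

### 2.2 Global sections and colimits

In this subsection $f$ is tame. Let $\mathcal I$ be the class of spectra $T$ for which the functor
$$Z\longmapsto\operatorname{Tot}(Z\otimes T\otimes R^\bullet)$$
preserves filtered colimits. It is a *thick ideal*: it is closed under shifts, cofibres, retracts, and tensoring with arbitrary spectra. Each stack in Lemma 2.5 provides members of $\mathcal I$.

**Lemma 2.6.** *The ideal $\mathcal I$ contains:*

*(1) $\mathrm{MU}$;*

*(2) $\mathbf S[1/N]$, if $X[1/N]$ is tame;*

*(3) every $p$-local $E(h)$-acyclic spectrum, if $X_{p,h}$ is tame.*

*Proof.* Let $T$ be one of these spectra. It suffices to find $d$ such that
$$H^s(X,\pi_t(Z\otimes T\otimes\mathcal O))=0\qquad\text{for all }s>d,\text{ all }t,\text{ and all spectra }Z.$$
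Indeed, (2.2) and Lemma 1.2 then show that for $w>k+d$,
$$\pi_k\operatorname{Tot}(Z\otimes T\otimes R^\bullet)\cong\pi_k\operatorname{Tot}\tau_{<w}(Z\otimes T\otimes R^\bullet),$$
and the right side commutes with filtered colimits in $Z$ by Lemma 1.1.

Let $W$ be $Y$, $X[1/N]$ or $X_{p,h}$, according to the case, and let $d$ be as in Theorem 2.4. The map $i\colon W\to X$ is affine, so quasi-coherent $i_*\mathcal O_W$-modules have no cohomology above degree $d$. Put $\mathcal F=\pi_t(Z\otimes T\otimes\mathcal O)$.

In case (1), $\mathcal F$ is a summand of $\pi_t(Z\otimes\mathrm{MUP}\otimes\mathcal O)$, which is such a module by (2.3). In case (2), $\mathcal F$ is itself such a module.

In case (3), the spectrum $Z\otimes T$ is $p$-local and $E(h)$-acyclic. Hence $v_j^{-1}\mathrm{BP}_*(Z\otimes T)=0$ for $0\le j\le h$, where $v_0=p$; see [Rav84, Th.2.1]. So every element of $\mathrm{MU}_*(Z\otimes T)$ is killed by a power of $(p,v_1,\dots,v_h)$. By Landweber exactness, $\mathcal F$ is the union of its subsheaves $\mathcal F[\mathcal J^k]$ of sections killed by $\mathcal J^k$, where $\mathcal J$ is the ideal of $W$. These subsheaves are quasi-coherent, as $\mathcal J$ is of finite type, and their successive quotients are $i_*\mathcal O_W$-modules. Čech cohomology commutes with the union, so the bound holds for $\mathcal F$. ∎

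To assemble the sphere from these pieces we use the smash product theorem, in the following form.

**Theorem 2.7** (Hopkins–Ravenel). *For every prime $p$ and height $h$, the $E(h)$-local sphere $L_h\mathbf S_{(p)}$ lies in the thick ideal generated by $\mathrm{MU}$.*

*Proof.* It lies in the thick ideal generated by Morava $E$-theory $E_h$; see [Rav92, Ch.8] and [Mat16a, Th.4.18]. Being complex orientable, $E_h$ is a retract of $\mathrm{MU}\otimes E_h$. ∎

*Proof of Theorem C.* Fix a prime $p$, and choose $h$ such that $X_{p,h}$ is tame. By Theorem 2.7 and Lemma 2.6(1), $\mathcal I$ contains $L_h\mathbf S_{(p)}$. By Lemma 2.6(3), it contains the fibre of $\mathbf S_{(p)}\to L_h\mathbf S_{(p)}$. Hence it contains $\mathbf S_{(p)}$, and so also the $p$-local spectrum $\mathbf S/p^\infty$.

Now choose $N$ such that $X[1/N]$ is tame. Lemma 2.6(2) and the cofibre sequence
$$\mathbf S\longrightarrow\mathbf S[1/N]\longrightarrow\bigoplus_{p\mid N}\mathbf S/p^\infty$$
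show that $\mathbf S\in\mathcal I$. Thus both sides of the map
$$T\otimes\operatorname{Tot}R^\bullet\to\operatorname{Tot}(T\otimes R^\bullet)$$
preserve filtered colimits in $T$. The map is an equivalence for finite $T$, and therefore for all $T$. ∎

### 2.3 The connectivity of synthetic global sections

We now take $E=\mathrm{MU}$. First we replace the limit in Theorem A by a totalisation.

**Lemma 2.8.** *There is an equivalence $\mathcal O^{\mathrm{syn}}(X)\simeq\operatorname{Tot}\nu R^\bullet$ under $\nu(\mathcal O(X))$.*

*Proof.* Let $V$ range over affine schemes étale over $X$. By quasi-coherence and faithfully flat descent, $\mathrm{MU}_*\mathcal O(V\times_XU_\bullet)$ is a resolution of $\mathrm{MU}_*\mathcal O(V)$. Corollary 1.8 and the sheaf property of $\mathcal O$ thus give $\nu\mathcal O(V)\simeq\operatorname{Tot}\nu\mathcal O(V\times_XU_\bullet)$. Taking the limit over $V$, we obtain restriction maps
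$$\lim_V\nu\mathcal O(V)\xrightarrow{\ \simeq\ }\operatorname{Tot}\,\lim_V\nu\mathcal O(V\times_XU_\bullet)\longleftarrow\operatorname{Tot}\nu\mathcal O(U_\bullet).$$
The functor $V\mapsto V\times_XU_k$ is right adjoint to the forgetful functor from étale affines over $U_k$, so it is cofinal. That category has $U_k$ as a terminal object. Hence the second map is an equivalence too. ∎

*Proof of Theorem A.* Apply Theorem B to $R^\bullet$, using Lemma 2.8. Condition (a) holds by Theorem C. The line bundle $\omega$ is trivial over $\operatorname{Spec}L$, so (2.2) and (2.3) give, for every $t$,
$$H^s(Y,\omega^{\otimes t})\cong H^s(X,q_*\mathcal O_Y)\cong\bigoplus_{k\in\mathbf Z}\pi^s\mathrm{MU}_{2k}(R^\bullet).$$
The odd $\mathrm{MU}$-homology of $R^\bullet$ vanishes. So condition (b) says exactly that $H^s(Y,\omega^{\otimes t})=0$ for all $t$ and all $s>n$. This proves the statement about $(-n)$-connectivity.

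By Proposition 1.5, the map $\nu(\mathcal O(X))\to\mathcal O^{\mathrm{syn}}(X)$ is a connective cover. It is therefore an equivalence if and only if the condition holds for $n=0$. Equivalences of synthetic $\mathbf E_\infty$-rings are detected on underlying objects.

Finally, if $f$ is affine, then it is representable and hence tame. In this case $Y$ is an affine scheme, so its higher cohomology vanishes. ∎

**Remark 2.9.** Tameness was used only to verify condition (a). The "only if" directions of Theorem A therefore hold for every even-periodic refinement.

Parts of this argument have appeared before.

- The first claim of Proposition 1.5 is proved for arbitrary limits in [CDvN24, §1.1]. Splitting a totalisation into its connective and truncated parts is a standard device, used in [CDvN24, §1.3] to study décalage. Our contribution in §1 is to apply it to the sheaves $y(Z^\bullet)$, which yields the formula for $H_w(S)$ and Theorem B.
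- The thick ideal argument of §2.2 is due to Mathew and Meier [MM15, §4], and the filtration by powers of $\mathcal J$ follows [HR15, §2]. The added ingredient is Lemma 2.5(3), which replaces the bound on height that a noetherian stack provides. Balderrama, Davies and Linskens [BDL25, Th.A] remove the noetherian hypothesis in a different setting, for stacks of bounded height that are quasi-affine over the moduli of oriented formal groups.
- According to [CDvN24, §3.2], cocontinuity results for hypercomplete synthetic sheaves appear in [vN]. We know them only from that summary, and need no result of this kind.

## 3. Applications

We close with the two families of examples considered in [CDvN24, §4].

### 3.1 Homotopy fixed points

For finite group actions, the criterion needs neither a ring structure nor Landweber exactness.

**Corollary 3.1.** *Let a finite group $G$ act on a spectrum $Z$, and let $E$ be of Adams type. The map $\nu(Z^{hG})\to(\nu Z)^{hG}$ in $\mathrm{Syn}_E$ is an equivalence if and only if $E_*(Z^{hG})\to(E_*Z)^G$ is an isomorphism and $H^s(G;E_*Z)=0$ for all $s>0$.*

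*Proof.* Apply Corollary 1.8 to the cobar construction $\prod_{G^\bullet}Z$. Both $\nu$ and $E_*$ preserve finite products. ∎

**Example 3.2.** Let $G$ act on a Landweber-exact even-periodic $\mathbf E_\infty$-ring $A$. Suppose that the stabiliser of each field-valued point of $\operatorname{Spec}\pi_0A$ acts faithfully on the formal group at that point. Then $\operatorname{Spec}(\pi_0A)/G\to M_{\mathrm{FG}}$ is affine [MM15, §6.2]. For $U=\operatorname{Spec}\pi_0A$, the cosimplicial spectrum $R^\bullet$ is the cobar construction. Theorem A and Lemma 2.8 thus give $\nu(A^{hG})\simeq(\nu A)^{hG}$ in $\mathrm{Syn}_{\mathrm{MU}}$. The case $A=\mathrm{KU}$ is the equivalence from the introduction.

### 3.2 Synthetic modular forms

Following [CDvN24], write $\mathrm{SMF}=\mathcal O^{\mathrm{syn}}(M_{\mathrm{Ell}})$ and $\mathrm{Smf}=\mathcal O^{\mathrm{syn}}(\overline M_{\mathrm{Ell}})$.

**Corollary 3.3.** *The map $\nu\mathrm{TMF}\to\mathrm{SMF}$ is an equivalence. The synthetic spectrum $\mathrm{Smf}$ is $(-1)$-connective but not connective, so it is not equivalent to $\nu\mathrm{Tmf}$.*

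*Proof.* The map $M_{\mathrm{Ell}}\to M_{\mathrm{FG}}$ is affine. The map $\overline M_{\mathrm{Ell}}\to M_{\mathrm{FG}}$ is quasi-affine, and hence tame. For both facts, see [MM15, Th.7.2] and its proof. For $\overline M_{\mathrm{Ell}}$, the cohomology of $Y$ vanishes above degree $1$ and is nonzero in degree $1$, by [Mat16b, Pr.5.1]. Now apply Theorem A. ∎
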